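\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{float}
\usepackage{tikz}
\usetikzlibrary{arrows.meta,fit}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\dv}{\operatorname{div}}

\title{\bfseries A SHORT COUNT OF THE UNDERLYING TREES\\ OF FLOOR DIAGRAMS IN GENUS ZERO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3.5em}

\begin{abstract}
We give a short proof of the theorem of Han and Sun that the labeled floor diagrams of degree $n$ and genus zero have $\frac{1}{n\,2^{n-1}}\sum_{k=1}^{n}\binom{n}{k}k^{n-1}$ distinct underlying trees, as many as there are alternating trees on $n$ vertices. We cut the edges entering one vertex and show, by induction on its label, that the forests cut off are counted by a geometric series. This gives a recurrence that telescopes and is also satisfied by alternating trees. No integral or differential equation is needed, and the enumeration of alternating trees is not assumed.
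\end{abstract}

\section{Introduction}
Floor diagrams~\cite{BM09,FM} are weighted directed graphs that count plane algebraic curves by way of Mikhalkin's correspondence theorem~\cite{Mik05}. Those of genus zero are weighted trees, and Fomin and Mikhalkin~\cite[Theorem~6.1]{FM} proved that the labeled ones are counted by Cayley's formula. This paper concerns the number of trees that carry at least one such diagram.

The vertices of all our trees are integers, and every edge points toward its larger end. A \emph{weighting} $w$ puts a positive integer on each edge, and its \emph{divergence} at a vertex $v$ is
\[
 \dv_w(v)=\sum_{v\to u}w(vu)-\sum_{u\to v}w(uv).
\]
We call $w$ \emph{feasible} if $\dv_w(v)\le1$ for all $v$, and we call a tree \emph{feasible} if it has a feasible weighting. Write $\Fn$ for the set of feasible trees on $[n]=\{1,\ldots,n\}$ and $f_n$ for its size. A tree on $[n]$ together with a feasible weighting is a labeled floor diagram of degree $n$ and genus zero~\cite[Definition~1.1]{FM}.

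A vertex is a \emph{peak} if it has no larger neighbor and a \emph{valley} if it has no smaller neighbor. A tree is \emph{alternating} if each vertex is a peak or a valley. Of the three paths on $\{1,2,3\}$, those with middle vertex $2$ or $3$ are feasible, and those with middle vertex $1$ or $3$ are alternating. Whether the two counts always agree is a question of Fomin and Mikhalkin~\cite[Problem~7.4]{FM}.

Alternating trees were enumerated by Postnikov~\cite{Postnikov}, and bijectively by Chauve, Dulucq, and Rechnitzer~\cite{CDR01}. Han and Sun~\cite[Theorem~1.1]{HS} answered the question with the following theorem.

\begin{theorem}\label{thm:main}
For all $n\ge1$,
\begin{equation}\label{eq:fn}
 f_n=\frac{1}{n2^{n-1}}\sum_{k=1}^n\binom nk k^{n-1},
\end{equation}
and $f_n$ is the number of alternating trees on $[n]$. The series $A(z)=\sum_{n\ge1}f_n\frac{z^{n-1}}{(n-1)!}$ satisfies
\begin{equation}\label{eq:Aeq}
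 A(z)=\exp\!\left(\frac{z(1+A(z))}{2}\right).
\end{equation}
\end{theorem}

The proof in~\cite{HS} counts a larger class of rooted trees by a charge of either sign. It gives the vertices real labels, derives an integral identity and then a nonlinear differential equation, and reduces that equation by a rational ansatz to a system of three differential equations, which it solves with two first integrals. The answer is then compared with Postnikov's formula.

We replace these steps by one induction. In Section~\ref{sec:cut} we cut only the edges that enter the root. The part of the tree that stays with the root never has to be counted. In Section~\ref{sec:gf} we show that the forests cut off have a geometric generating function, whatever that count may be. In Section~\ref{sec:proof} the resulting recurrence gives all parts of Theorem~\ref{thm:main}. The only result we quote is Lagrange inversion, to pass from~\eqref{eq:Aeq} to~\eqref{eq:fn}. Section~\ref{sec:rank} records a refinement that comes with the proof.

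We take the notions of capacity and free vertex from~\cite{HS}, and Lemma~\ref{lem:cut} reproves the half of~\cite[Lemma~2.3]{HS} that concerns entering edges. Han and Sun found a geometric dependence on capacity by solving their differential equation~\cite[Lemma~4.1]{HS}, and our $d_r$ and $E_r$ are discrete versions of their series $d$ and $E$. Our induction rests instead on the lack of memory of the geometric law. For a use of the same property in a probabilistic recursion on trees, see Alsmeyer, Hu, and Mallein~\cite{AHM}.

\section{A feasibility criterion at a root}
\label{sec:cut}
We compare the weight that can enter a vertex with the weight that must leave it.

\begin{definition}
The \emph{capacity} of a vertex $r$ in a feasible tree $T$ is
\[
 \kappa_T(r)=\max_{w\text{ feasible}}\bigl(1-\dv_w(r)\bigr),
\]
and $r$ is \emph{free} if $\kappa_T(r)>0$. A \emph{free forest} $\Phi$ is a possibly empty set of vertex-disjoint feasible trees, each rooted at a free vertex. Its capacity $\kappa(\Phi)$ is the sum of the capacities of its roots.

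An \emph{upper tree at $r$} is a tree $U$ containing $r$ that has no edge entering $r$ and has a weighting with divergence at most $1$ at all other vertices. Its \emph{demand} $m(U)$ is the least divergence at $r$ of such a weighting.
\end{definition}

Capacities are finite because the divergences of a weighting sum to zero. Demands are nonnegative, and $m(U)=0$ exactly when $U$ is the single vertex $r$.

\begin{lemma}\label{lem:cut}
Let $k\ge0$. Deleting the edges that enter $r$ is a bijection from the feasible trees $T$ containing $r$ with $\kappa_T(r)=k$ to the vertex-disjoint pairs $(U,\Phi)$ in which $U$ is an upper tree at $r$, $\Phi$ is a free forest with all roots smaller than $r$, and
\[
 k=1+\kappa(\Phi)-m(U).
\]
\end{lemma}

\begin{proof}
Let $T$ be any tree containing $r$. The deletion leaves the component $U$ of $r$ and a forest $\Phi$ of trees $T_i$, rooted at the smaller neighbors $u_i$ of $r$. Joining the roots to $r$ is the inverse operation. A weighting of $T$ consists of a weighting $w_0$ of $U$, weightings $w_i$ of the $T_i$, and weights $s_i\ge1$ on the edges $u_i\to r$.

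The divergence bounds at the vertices of $T_i$ say that $w_i$ is feasible and $s_i\le1-\dv_{w_i}(u_i)$. They can be met if and only if $T_i$ is feasible with $u_i$ free, and then the largest possible $s_i$ is $\kappa_{T_i}(u_i)$. The bounds at the vertices of $U$ other than $r$ involve only $w_0$, and they can be met if and only if $U$ is an upper tree. These choices are independent. Hence, when the bounds away from $r$ can be met, the maximum of
\[
 1-\dv_w(r)=1+\sum_i s_i-\dv_{w_0}(r)
\]
subject to them is $1+\kappa(\Phi)-m(U)$. The tree $T$ is feasible exactly when this maximum is nonnegative, and then it equals $\kappa_T(r)$.
\end{proof}

\begin{example}
In Figure~\ref{fig:cut}, cutting the edge that enters $4$ leaves a free forest of capacity $2$ and an upper tree of demand $2$. Thus $\kappa_T(4)=1+2-2=1$. Note that an upper tree at $r$ may contain vertices smaller than $r$.
\end{example}

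\begin{figure}[H]
\centering
\begin{tikzpicture}[
  vertex/.style={circle,draw,minimum size=6mm,inner sep=0pt,font=\small},
  link/.style={-{Stealth[length=1.8mm]},line width=.55pt},
  piece/.style={draw,dashed,rounded corners=4pt,inner sep=5pt}]
  \node[vertex] (v1) at (0,0) {$1$};
  \node[vertex] (v3) at (1.6,0) {$3$};
  \node[vertex,double] (v4) at (3.8,0) {$4$};
  \node[vertex] (v5) at (5.5,.45) {$5$};
  \node[vertex] (v6) at (5.5,-.45) {$6$};
  \node[vertex] (v2) at (7.1,.45) {$2$};
  \draw[link] (v1) -- node[above,font=\small] {$1$} (v3);
  \draw[link] (v3) -- node[above,font=\small] {$2$} (v4);
  \draw[link] (v4) -- node[above,font=\small] {$1$} (v5);
  \draw[link] (v4) -- node[below,font=\small] {$1$} (v6);
  \draw[link] (v2) -- node[above,font=\small] {$1$} (v5);
  \node[piece,fit=(v1)(v3),label=left:{$\Phi$}] {};
  \node[piece,fit=(v4)(v5)(v6)(v2),label=right:{$U$}] {};
\end{tikzpicture}
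\caption{A tree cut at $r=4$, with a weighting that attains $\kappa_T(4)$.}
\label{fig:cut}
\end{figure}

\section{A generating function for root label and capacity}
\label{sec:gf}
We record vertex sets by variables of square zero, a standard device (see, for example,~\cite{Lass}). Fix $N\ge1$ and work in the commutative ring
\[
 R=\mathbb Q[x_1,\ldots,x_N]/(x_1^2,\ldots,x_N^2).
\]
A tree or forest with vertex set $S\subseteq[N]$ is counted by the monomial $x_S=\prod_{i\in S}x_i$. A product of generating functions then counts vertex-disjoint pairs. Put $z=x_1+\cdots+x_N$, so that $z^m/m!=\sum_{|S|=m}x_S$. Two power series in $z$ thus have the same value in $R$ exactly when they agree through degree $N$, and the value of $A(z)$ is
\[
 A=\sum_{S\subseteq[N]}f_{|S|+1}\,x_S .
\]
Summing over the feasible trees $T$ with $r\in V(T)\subseteq[N]$, define polynomials in $R[t]$ by
\[
 G_r(t)=\sum_T x_{V(T)}\,t^{\kappa_T(r)},\qquad
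 P_r(t)=G_r(t)-G_r(0),\qquad
 Y_r(t)=\prod_{u<r}\bigl(1+P_u(t)\bigr).
\]
Here $1\le r\le N$, and we also allow $r=N+1$ in $Y_r$. Thus $P_r$ counts the feasible trees in which $r$ is free, and $Y_r$ counts the free forests with all roots smaller than $r$, both by capacity.

\begin{lemma}\label{lem:total}
We have $G_r(1)=x_rA$ for $1\le r\le N$, and $Y_{N+1}(1)=A$.
\end{lemma}

\begin{proof}
Feasibility depends only on the relative order of the labels, so there are $f_{|S|+1}$ feasible trees on $S\cup\{r\}$ whenever $r\notin S$. This gives the first identity. If $r$ is the largest vertex, the only upper tree at $r$ is the single vertex, of demand $0$. Hence Lemma~\ref{lem:cut} matches the feasible trees on $S\cup\{N+1\}$ with all the free forests on $S\subseteq[N]$, which gives the second.
\end{proof}

\begin{proposition}\label{prop:geom}
For each $1\le r\le N$ there is an element $d_r\in R$ such that
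\begin{align}
 (1-d_rt)\,Y_r(t)&=1,\label{eq:geom}\\
 P_r(t)&=t\bigl(x_r+d_rG_r(t)\bigr).\label{eq:shift}
\end{align}
\end{proposition}

\begin{proof}
Since $Y_1=1$, equation~\eqref{eq:geom} holds for $r=1$ with $d_1=0$. We assume~\eqref{eq:geom} for $r$ and deduce~\eqref{eq:shift} for $r$ and~\eqref{eq:geom} for $r+1$.

Let $U_m\in R$ count the upper trees at $r$ of demand $m$, so that $U_0=x_r$. By assumption $[t^s]Y_r=d_r^{\,s}$ for $s\ge0$, and Lemma~\ref{lem:cut} gives
\[
 [t^k]G_r=\sum_{\substack{m\ge0\\ m+k\ge1}}U_m\,d_r^{\,m+k-1}\qquad(k\ge0).
\]
Passing from $k$ to $k+1$ multiplies every term by $d_r$. It adds a new term only when $k=0$, and that term is $U_0=x_r$. This is~\eqref{eq:shift}.

Substituting $G_r=G_r(0)+P_r$ in~\eqref{eq:shift} gives $(1-d_rt)P_r=bt$, where $b=x_r+d_rG_r(0)\in R$. Also $P_r^2=0$, since $x_r$ divides $P_r$. Therefore
\[
 (1-d_rt-bt)\,Y_{r+1}=(1-d_rt)(1-P_r)\cdot Y_r(1+P_r)=1,
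\]
and we take $d_{r+1}=d_r+b$.
\end{proof}

\begin{example}
For $N=3$, listing the trees gives $P_1=x_1t$ and $P_2=(x_2+x_1x_2x_3)t+x_1x_2t^2$. Hence
\[
 Y_3=(1+P_1)(1+P_2)=1+(x_1+x_2+x_1x_2x_3)t+2x_1x_2t^2,
\]
which is the geometric series with $d_3=x_1+x_2+x_1x_2x_3$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
We now set $t=1$ and write $p_r=P_r(1)$ and $y_r=Y_r(1)$. Equation~\eqref{eq:geom} gives $d_r=1-1/y_r$, so~\eqref{eq:shift} and Lemma~\ref{lem:total} yield the recurrence
\begin{equation}\label{eq:rec}
 p_r=x_r\left(1+A-\frac{A}{y_r}\right),\qquad\text{where}\quad
 y_r=\prod_{u<r}(1+p_u)\quad\text{and}\quad A=y_{N+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E_r=(1+A)y_r-A$. By~\eqref{eq:rec} we have $y_{r+1}-y_r=p_ry_r=x_rE_r$. Since $x_r^2=0$, it follows that
\[
 E_{r+1}=E_r\bigl(1+x_r(1+A)\bigr)=E_r\exp\bigl(x_r(1+A)\bigr).
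\]
The end values are $E_1=1$ and $E_{N+1}=A^2$, so $A^2=\exp\bigl(z(1+A)\bigr)$ in $R$. As $N$ is arbitrary, this is an identity of power series in $z$. Taking the square root with constant term $1$ proves~\eqref{eq:Aeq}.

Following Postnikov~\cite{Postnikov}, put $W=z(1+A)$, so that $W=z(1+e^{W/2})$. Lagrange inversion~\cite[Theorem~2.1.1]{Gessel16} states that $W=z\phi(W)$ implies $[z^n]W=\frac1n[u^{n-1}]\phi(u)^n$. For $n\ge2$ we obtain
\[
 f_n=(n-1)!\,[z^n]W=\frac{(n-1)!}{n}\,[u^{n-1}]\bigl(1+e^{u/2}\bigr)^n
 =\frac1n\sum_{k=1}^n\binom nk\left(\frac k2\right)^{n-1}.
\]
Together with $f_1=1$, this proves~\eqref{eq:fn}.

Finally, we check that alternating trees also satisfy~\eqref{eq:rec}, using the decomposition at a root as in~\cite{Postnikov}. Let $\tilde f_n$ be their number on $[n]$, and let $\tilde p_r\in R$ count the alternating trees in which $r$ is a peak. Define $\tilde A$ from the $\tilde f_n$ and $\tilde y_r$ from the $\tilde p_u$ as before. Deleting $r$ is a bijection from the alternating trees in which $r$ is a valley to the forests of alternating trees that avoid $r$ and are rooted at peaks larger than $r$. Applied to a new smallest vertex $0$, this gives $\tilde A=\tilde y_{N+1}$. For $r\in[N]$, it shows that the trees in which $r$ is a valley are counted by $x_r\prod_{u>r}(1+\tilde p_u)$, which equals $x_r\tilde A/\tilde y_r$ because $x_r\tilde p_r=0$. The alternating trees containing $r$ are counted by $x_r\tilde A$. In each of them $r$ is a peak or a valley, and it is both only in the tree with one vertex. Hence
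\[
 \tilde p_r+x_r\frac{\tilde A}{\tilde y_r}=x_r\tilde A+x_r,
\]
which is~\eqref{eq:rec}. The first two paragraphs of the proof therefore apply to $\tilde A$ as well, and $\tilde f_n=f_n$.
\end{proof}

\section{Free roots by rank}
\label{sec:rank}
The common recurrence also identifies the counterpart of a free vertex in an alternating tree.

\begin{corollary}\label{cor:rank}
For $1\le j\le n$, the number of trees in $\Fn$ in which $j$ is free equals the number of alternating trees on $[n]$ in which $j$ is a peak.
\end{corollary}

\begin{proof}
Since $A/y_r=\prod_{u\ge r}(1+p_u)$, recurrence~\eqref{eq:rec} expresses $p_r$ as $x_r$ times a fixed polynomial in $p_1,\ldots,p_N$. It therefore determines the $p_r$ one degree at a time, and so $p_r=\tilde p_r$. Take $N=n$ and compare the coefficients of $x_{[n]}$ in $p_j$ and $\tilde p_j$.
\end{proof}

\begin{example}
For $n=4$ each family has seven trees, and both counts in Corollary~\ref{cor:rank} are $0,2,5,7$ for $j=1,2,3,4$.
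\end{example}

Reversing the labels of an alternating tree exchanges peaks and valleys. For $n\ge2$, Corollary~\ref{cor:rank} thus explains the symmetry found in~\cite[Corollary~5.5]{HS}: the trees in $\Fn$ in which $j$ is not free are as many as those in which $n+1-j$ is free.

\begin{thebibliography}{9}
\small

\bibitem{AHM}
G.~Alsmeyer, Y.~Hu, and B.~Mallein, The Derrida--Retaux model on a geometric Galton--Watson tree, arXiv:2502.02991 (2025).

\bibitem{BM09}
E.~Brugall\'e and G.~Mikhalkin, Floor decompositions of tropical curves: the planar case, in \emph{Proceedings of the G\"okova Geometry-Topology Conference 2008}, 64--90.

\bibitem{CDR01}
C.~Chauve, S.~Dulucq, and A.~Rechnitzer, Enumerating alternating trees, \emph{J. Combin. Theory Ser. A} 94 (2001), 142--151.

\bibitem{FM}
S.~Fomin and G.~Mikhalkin, Labeled floor diagrams for plane curves, \emph{J. Eur. Math. Soc.} 12 (2010), 1453--1496.

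\bibitem{Gessel16}
I.~M. Gessel, Lagrange inversion, \emph{J. Combin. Theory Ser. A} 144 (2016), 212--249.

\bibitem{HS}
X.~Han and S.~C.~C. Sun, Underlying trees of floor diagrams in genus zero, arXiv:2611.40578 (2026).

\bibitem{Lass}
B.~Lass, Orientations acycliques et le polyn\^ome chromatique, \emph{European J. Combin.} 22 (2001), 1101--1123.

\bibitem{Mik05}
G.~Mikhalkin, Enumerative tropical algebraic geometry in $\mathbb R^2$, \emph{J. Amer. Math. Soc.} 18 (2005), 313--377.

\bibitem{Postnikov}
A.~Postnikov, Intransitive trees, \emph{J. Combin. Theory Ser. A} 79 (1997), 360--366.

\end{thebibliography}

\end{document}
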